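\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\usepackage[round]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ub}{\underline\beta}
\newcommand{\ud}{\underline\delta}
\newcommand{\uQ}{\underline Q}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Fairness Without Loss of Value in Blockchain Trade-Intent Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a trade-intent auction, solvers compete to execute orders and must pay each trader in the asset that this trader wants. For two solvers and two orders, Canidio and Henneke propose an auction meant to guarantee each trader what the weaker solver on its order could deliver in a batch. The price is a lower total value than in the batch auction. We show that this price need not be paid. In a model that contains theirs and allows any number of solvers and orders, a detail-free \emph{bonded batch auction} provides the same guarantee in every equilibrium and returns, state by state, exactly the value of the batch auction. Their own auction provides the guarantee only under a condition that we characterize. For arbitrary execution technologies, a second-price auction provides it in dominant strategies. Finally, we determine for which numbers of solvers and orders the guarantee, the value of the batch, and the traders' payoffs from independent auctions can be combined.
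\end{abstract}

\section{Introduction}

Traders on blockchains often delegate the execution of their orders to intermediaries called \emph{solvers}, who are selected by auction. Selling several orders as one batch saves execution costs and makes specialized solvers compete with each other. But a batch auction ranks bids only by their total value. Since traders want different assets and cannot compensate one another, the winning bid may serve one of them badly.

\citet{CH}, henceforth CH, study this problem with two solvers and two orders. Their \emph{fair combinatorial auction} discards any batched bid that falls short of the bids on individual orders. Their main result, Proposition~2, states that with a first-price benchmark the equilibrium is essentially unique, and that each trader receives at least what the weaker solver on its order could deliver when executing the whole batch. We call this amount the \emph{floor}. In two of their three regimes traders receive only the floor, which is less in total than in the batch auction. CH interpret the loss as the cost of eliciting a benchmark that the designer does not know.

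This paper shows that the floor can be elicited for free. In our \emph{bonded batch auction}, each solver submits a batched bid, quotes the floor, and pledges part of its margin as a bond. The highest bid wins. The winner forfeits part of its bond if its quote is inaccurate or lower than a rival's. The rules use no information about the environment beyond notional prices. Our main result, Proposition~\ref{prop:main}, holds for any number of solvers and orders when, as in CH, the solvers know the floor:
\begin{itemize}
\item \textbf{The guarantee.} An equilibrium exists, and in every equilibrium every trader receives at least the floor. No refinement is needed, and no higher fixed guarantee is feasible.
\item \textbf{No loss of value.} Every equilibrium has the same winner and the same total value, state by state, as an equilibrium of the batch auction, and conversely.
\end{itemize}

A new mechanism is needed even for the guarantee, because Proposition~2 of CH does not hold as stated. A solver that has disqualified its rival can profitably cut its offer on its weaker order. We give a necessary and sufficient condition for their auction to have an equilibrium that delivers the floor. For example, suppose that types are uniform and that batching raises output by 10\%. Such an equilibrium then exists only if neither order's baseline value exceeds the other's by more than 10\%. We also show that, when the gains from batching are small, the first-price benchmark destroys value in every mechanism that enforces it.

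We then drop all distributional assumptions. Ideally, one auction would give each trader the floor, give each trader its payoff from independent second-price auctions, and return the second-highest value of the batch. The first and third goals are always compatible. The first and second are compatible exactly when there are two solvers or two orders. The second and third are compatible exactly when there are two solvers. The positive results hold in dominant strategies. In the negative cases, even a designer who knows the prior cannot guarantee any fixed fraction of both goals.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:examples} examines the existing formats. Section~\ref{sec:bonded} defines the new auction and Section~\ref{sec:eq} solves it. Section~\ref{sec:ext} treats arbitrary technologies. The longer proofs are collected in the Appendix.

\subsection{Relevant literature}

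The closest work is CH, from which we take the problem, the feasibility constraint and the guarantee. To our knowledge it contains the only equilibrium analysis of the fair combinatorial auction. \citet{Chitra} study entry by solvers in Dutch auctions. \citet{Zhang} studies solver rewards empirically at CoW Protocol, which adopted a fair combinatorial auction in 2025.

Our constructions draw on several known ideas. Comparing reports of commonly known information is standard in implementation theory \citep{Maskin}, and \citet{CR} and \citet{CLL} use bidders' knowledge of each other in auctions run by an uninformed seller. Our argument that no solver wants to be the first to misreport is in the spirit of \citet{AM}. Here ``first'' refers to the ranking of bids, and the argument starts from the types for which feasibility leaves almost no room to misreport.

The feasibility constraint is a form of partial verification \citep{GL}, related to the ban on overbidding in \citet{FKV}. The auction of Section~\ref{sec:second} is a second-score auction \citep{Che} in which the auctioneer, instead of the winner, chooses the composition of the payment. The auction of Section~\ref{sec:two} combines the filter of CH with the payments of \citet{Vickrey}, \citet{Clarke} and \citet{Groves}. What we add there is that the filter preserves truthfulness and that the payments can be made in kind.

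\section{The model}\label{sec:model}

There are $n\ge2$ risk-neutral solvers and a set $M=\{1,\dots,m\}$ of $m\ge2$ orders. Trader $j$ wants asset $j$, and we measure each asset in units worth one at notional prices. For a vector $x$ we write $|x|=\sum_j|x_j|$. Inequalities, minima and maxima of vectors are componentwise.

\paragraph{Execution frontier.}
If solver $i$ executes the set $S$, it can deliver up to $v_{ij}(S)\ge0$ to trader $j\in S$. This frontier is nondecreasing in $S$ and is the solver's private type. We write $v_i=(v_{ij}(M))_{j\in M}$ and $V_i=|v_i|$.

\paragraph{Mechanism and payoffs.}
A mechanism maps messages, possibly at random, to disjoint sets $S_1,\dots,S_n$ and deliveries $x\in\mathbb R^m_+$. Only the solver executing order $j$ delivers to trader $j$, and there are no other transfers. Trader $j$ earns $x_j$ and solver $i$ earns $\sum_{j\in S_i}(v_{ij}(S_i)-x_j)$. The \emph{value returned} is $|x|$.

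\paragraph{Feasibility constraint.}
Each type has a set of feasible messages. These never commit it to deliver beyond its frontier, and they remain feasible for any type with a pointwise higher frontier. In particular, individual bids satisfy $0\le q_{ij}\le v_{ij}(\{j\})$ and batched bids satisfy $0\le Q_i\le v_i$. These are the caps under which CH derive their main result; they leave no role for inventories.

\paragraph{Information.}
The solvers know the distribution of types, but none of the auctions we propose depends on it. An equilibrium is a Bayes--Nash equilibrium, possibly in mixed strategies. Statements about equilibrium play hold almost surely.

\paragraph{Benchmarks.}
The \emph{floor} is $f=\min_i v_i$. We denote by $r_j$ the second-highest of the stand-alone frontiers $v_{ij}(\{j\})$, and by $V^{(2)}$ the second-highest of the values $V_i$.

\paragraph{The CH model.}
Here $n=m=2$. The stand-alone frontiers are $(\beta,\ud)$ for solver~1 and $(\ub,\delta)$ for solver~2, and executing both orders multiplies them by $g$. The types $\beta$ and $\delta$ are independent, with continuous distribution functions $F$ and $G$ and supports $[\ub,\overline\beta]$ and $[\ud,\overline\delta]$. We take $g>1$, $0<g\ub<\overline\beta$ and $0<g\ud<\overline\delta$. Thus $f=(g\ub,g\ud)$ and $r=(\ub,\ud)$.

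\medskip
Our main result needs only the following features of that model.

\begin{ass}[Common floor]\label{ass:floor}
Types are independent and bounded, and $f$ is a constant vector with positive entries. For each order $j$, some solver $k$ has $v_{kj}(M)=f_j$ at all its types. Each $V_i$ is atomless and has $|f|$ in its support.
\end{ass}

The assumption allows asymmetric solvers, multidimensional types, several specialists per order and privately known gains from batching.

\section{Examples: The existing auction formats}\label{sec:examples}

\subsection{Independent auctions and the batch auction}

In independent second-price auctions, winning order $j$ adds at least $v_{ij}(\{j\})$ to a solver's output. Bidding this cap is therefore dominant, and trader $j$ receives $r_j$.

In the batch auction, each solver submits $Q_i\le v_i$. The highest \emph{score} $s_i=|Q_i|$ wins, ties are broken uniformly at random, and the winner delivers its bid. In scores, this is a first-price auction with values $V_i$. When private values are independent, bounded and atomless, a first-price auction has an equilibrium in which nobody bids above value \citep{JS}. Incentives do not determine how a score is divided among traders.

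\subsection{The fair combinatorial auction}

In the first-price auction of CH, each solver submits $q_i$ and $Q_i$. A batched bid \emph{passes} if, on each order, it is at least the highest individual bid, and strictly higher unless the same solver placed a highest individual bid. The passing bid with the highest score wins. If none passes, each order goes to its highest individual bidder. Winners deliver their bids.

According to CH, solver~1 bids $q_{11}=g\ub$ and $Q_1=f$ when $\beta\ge g\ub$, which disqualifies its rival. Otherwise it bids $q_{11}=\ub$ and competes for the batch. Solver~2 acts symmetrically.

\begin{proposition}\label{prop:CH}
Consider this auction in the CH model.
\begin{enumerate}
\item[(i)] The profile just described is not an equilibrium.
\item[(ii)] An equilibrium with $x\ge f$ exists if and only if
\begin{align}
(g\ud-y)\,G(y)&\le g(g-1)\ub\,[G(g\ud)-G(y)]&&\text{for all }y\in[\ud,g\ud],\label{eq:H1}\\
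(g\ub-y)\,F(y)&\le g(g-1)\ud\,[F(g\ub)-F(y)]&&\text{for all }y\in[\ub,g\ub].\label{eq:H2}
\end{align}
In that case, the outcome described by CH is an equilibrium outcome. For uniform types the condition is $1/g\le\ub/\ud\le g$.
\item[(iii)] For every $g>1$ and $\eta>0$, there are distributions under which every equilibrium has $\E|x|\le(1+\eta)|r|$.
\end{enumerate}
\end{proposition}

The gap is in Lemma~3 of CH, which argues that a solver can move value from its stronger to its weaker order at no cost. A solver that disqualifies its rival cannot do so, because its own individual bid holds up its batched bid on the stronger order. It instead acts as a monopsonist on the weaker order. Conditions \eqref{eq:H1}--\eqref{eq:H2} say that its best offer is the highest feasible one. By part~(iii), the whole factor $g$ between $|r|$ and $|f|$ can be lost.

The loss of value that CH identify is nevertheless real, and it comes from the benchmark itself.

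\begin{proposition}\label{prop:benchmark}
In the CH model, consider any mechanism with bids $(q_i,Q_i)$ that always gives each trader at least the highest individual bid on its order, and never asks a solver for more than the larger of its two bids on an order. In every equilibrium,
\[
\E|x|\le|f|+(g-1)\,\E\max\{\beta,\delta\}.
\]
\end{proposition}

Rescaling scores shows that the batch auction returns $|f|+gR$ in expectation, where $R>0$ is the revenue of a first-price auction with values $\beta-\ub$ and $\delta-\ud$. As $g\downarrow1$, any such mechanism therefore loses almost all of the value in excess of the floor.

\section{The bonded batch auction}\label{sec:bonded}

With a first-price benchmark, a solver who raises the benchmark escapes competition. We therefore let the benchmark affect what the winner pays, but not who wins.

\begin{defn}[Bonded batch auction]
Each solver submits three vectors in $\mathbb R^m_+$: a \emph{bid} $Q_i$, a \emph{quote} $z_i\le Q_i$, and a \emph{bond} $B_i\ne0$. Feasibility requires $Q_i+B_i\le v_i$. The solver $W$ with the highest score $|Q_i|$ executes all orders, with ties broken uniformly at random. Let $\uQ=\min_kQ_k$ and $\overline z=\max_kz_k$, and define the \emph{discrepancy}
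\begin{equation}\label{eq:loss}
\ell=2\,|z_W-\uQ|+|\overline z-z_W|.
\end{equation}
The winner delivers
\[
x=Q_W+\frac{\ell}{1+\ell}\,B_W .
\]
\end{defn}

The first term of \eqref{eq:loss} asks the winner to predict the lowest offer made to each trader. The second asks it to quote no less than its rivals, and hence to bid no less than their quotes. Forfeited assets go to the traders, so a solver gains nothing from triggering a rival's penalty. At every message profile all orders are executed, and traders receive at least the winning bid.

\section{Equilibrium of the bonded batch auction}\label{sec:eq}

The danger is that solvers might coordinate on low quotes. The next lemma supplies the fact that rules this out: bids with low scores are close to the floor on every order.

\begin{lemma}\label{lem:scores}
Under Assumption~\ref{ass:floor}, the following hold in every equilibrium of the batch auction and of the bonded batch auction.
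\begin{enumerate}
\item[(a)] Almost every message wins with positive probability and ties for the highest score with probability zero.
\item[(b)] $|f|<s_i<V_i$ for every $i$.
\item[(c)] For every $\eta>0$ there is $\sigma>|f|$ such that almost every bid with $s_i\le\sigma$ satisfies $Q_{ij}>f_j-\eta$ for all $j$.
\end{enumerate}
\end{lemma}

We can now state the main result.

\begin{proposition}\label{prop:main}
Under Assumption~\ref{ass:floor}, for any $n$ and $m$, the bonded batch auction has an equilibrium. In every equilibrium:
\begin{enumerate}
\item[(i)] all solvers quote $z_i=f$, no bond is forfeited, and $x=Q_W\ge f$;
\item[(ii)] the bids $(Q_i)$ form an equilibrium of the batch auction, and $|x|>|f|$.
\end{enumerate}
Conversely, every equilibrium of the batch auction has a counterpart in the bonded batch auction with the same scores, and hence with the same winner, solver payoffs and value returned.
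\end{proposition}

The intuition is that a solver cares about the discrepancy only when it wins, that is, against lower scores. By the lemma, solvers with the lowest scores quote nearly $f$. Now consider the lowest score at which someone quotes substantially less. That solver wins almost only against rivals who quote more, so it gains by raising its quote. It can back the higher quote by moving value between traders, which changes neither its score nor its margin.

In the CH model the scores determine the outcome: if solver~1 wins it delivers $(s_1-g\ud,g\ud)$, and symmetrically for solver~2. The outcome is thus unique whenever the equilibrium of the underlying first-price auction is. Both traders receive strictly more than in independent auctions. Where CH predict specialization or uncompetitive batching, one trader receives strictly more than in their outcome and the other receives the same.

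The guarantee cannot be raised. Total output is at most $|f|+\sum_i(V_i-|f|)$, which is arbitrarily close to $|f|$ with positive probability. No mechanism can therefore guarantee a fixed vector $f'$ with $|f'|>|f|$.

\begin{remark}
Bonds can be arbitrarily small, but the result does not rest on a failure of best responses to exist, a device criticized by \citet{Jackson}. Suppose that there are no bonds, and that the batch is instead canceled with probability $\ell/(1+\ell)$. Each type then has a compact set of messages, and its payoff is as if it had posted $B_i=v_i-Q_i$. Every deviation in our proofs can be taken to preserve this equality. Proposition~\ref{prop:main} therefore holds for this variant too, and no cancellation occurs in equilibrium.
\end{remark}

\section{Discussion and extensions}\label{sec:ext}

We now drop Assumption~\ref{ass:floor}, so that no solver need know the floor. Below, dominance is evaluated against all possible bids of the rivals.

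\subsection{Arbitrary frontiers}\label{sec:second}

CH observe that the winner of a batch may be unable to deliver the losing bid. It can, however, always deliver the \emph{value} of that bid. In the \emph{second-price batch auction}, the highest score wins, and the winner delivers the point of the segment from $\uQ$ to $Q_W$ whose value is the second-highest score.

\begin{proposition}\label{prop:second}
For any $n$, $m$ and frontiers, the bid $Q_i=v_i$ weakly dominates every other feasible bid. The resulting outcome has $x\ge f$ and $|x|=V^{(2)}$. If $n=2$, it also has $x\ge r$.
\end{proposition}

\begin{proof}
The second-highest score lies between $|\uQ|$ and $|Q_W|$, so the delivery is well defined and feasible. A winner earns $V_i-\max_{k\ne i}|Q_k|$. Hence the score $V_i$ weakly dominates every lower score, and $v_i$ is the only feasible bid with that score. At these bids $\uQ=f$. If $n=2$, then $r_j=\min_iv_{ij}(\{j\})\le f_j$.
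\end{proof}

\subsection{Two orders and many solvers}\label{sec:two}

With three or more solvers, $r_j$ can exceed $f_j$. When $m=2$, both amounts can still be guaranteed, and orders can be assigned efficiently subject to the guarantee.

Each solver submits $q_i\le Q_i$. Let $\hat r_j$ be the second-highest individual bid on order $j$, and let $\gamma=\max\{\hat r,\uQ\}$. An \emph{option} is either a batch by a solver $i$ with $Q_i\ge\hat r$, worth $|Q_i|$, or a split $(i,k)$ with $i\ne k$, worth $q_{i1}+q_{k2}$. The auction selects an option of highest worth. Let $T_i$ be the highest worth of an option not involving $i$. If $i$ wins the batch, it delivers the point of value $T_i$ on the segment from $\gamma$ to $Q_i$. If the split $(i,k)$ wins, the deliveries are
\[
x_1=T_i-q_{k2},\qquad x_2=T_k-q_{i1}.
\]

\begin{proposition}\label{prop:two}
For $m=2$, any $n$ and any frontiers, this auction is well defined and feasible, and bidding the true frontiers weakly dominates every other feasible bid. The resulting outcome has $x\ge\max\{r,f\}$. It maximizes total output among the assignments that can deliver $r$.
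\end{proposition}

In the CH model every assignment of the two orders can deliver $r$. The floor is therefore also compatible with full efficiency there.

\subsection{Where the trade-off is unavoidable}

The remaining cases are impossible, even approximately and even for mechanisms tailored to the prior.

\begin{proposition}\label{prop:no}
Fix $\alpha\in(0,1]$.
\begin{enumerate}
\item[(i)] Let $n\ge3$ and $\eta>0$. There is an environment in which every equilibrium with $x\ge\alpha r$, of every mechanism, has $\E|x|\le\eta\,\E V^{(2)}$.
\item[(ii)] Let $n\ge3$ and $m\ge3$. There is an environment in which no equilibrium of any mechanism has $x\ge\alpha\max\{r,f\}$.
\end{enumerate}
In each environment, types are independent and finitely many, and a designer who observed them could meet both goals in full.
\end{proposition}

In both cases $r$ is the private information of a runner-up, who would understate it if given the orders. In (i) the runner-up can therefore rarely win, so the designer cannot credibly threaten to exclude the best solvers. In (ii) the runner-up is the only solver able to serve every trader. Table~\ref{tab} summarizes the classification.

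\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Goals & Attainable in all environments & Propositions\\
\midrule
$x\ge f$ and $|x|\ge V^{(2)}$ & for all $n$ and $m$ & \ref{prop:second}\\
$x\ge f$ and $x\ge r$ & if and only if $n=2$ or $m=2$ & \ref{prop:second}, \ref{prop:two}, \ref{prop:no}(ii)\\
$x\ge r$ and $|x|\ge V^{(2)}$ & if and only if $n=2$ & \ref{prop:second}, \ref{prop:no}(i)\\
All three & if and only if $n=2$ & \ref{prop:second}, \ref{prop:no}(i)\\
\bottomrule
\end{tabular}
\caption{Compatibility of the three goals for $n,m\ge2$.}\label{tab}
\end{table}

\section{Conclusion}

In the model of Canidio and Henneke, and in its extension to many solvers and orders, an uninformed designer can guarantee the floor in every equilibrium without giving up any of the value of the batch auction. The loss in their auction arises because its benchmark lets solvers escape competition. An unavoidable conflict between fairness and value needs a third solver, and it can then be arbitrarily severe.

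\appendix
\section*{Mathematical Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:CH}]
We first record a deviation. Let $\beta\ge g\ub$ and $y\in(\ud,g\ud]$, and let solver~1 bid $q_1=(g\ub,0)$ and $Q_1=(g\ub,y)$. Solver~2's batched bid fails, because $Q_{21}\le g\ub$ and $q_{21}\le\ub<g\ub$. Solver~1's batched bid passes if $q_{22}<y$. Otherwise solver~1 wins order~1 alone. Its payoff is therefore
\begin{equation}\label{eq:dev}
\beta-g\ub+\mathbf 1\{q_{22}<y\}\,\bigl[(g-1)\beta+g\ud-y\bigr].
\end{equation}
Since $q_{22}\le\delta$, the event $q_{22}<y$ has probability at least $G(y)$.

\emph{Part (i).} In the stated profile, $q_{22}=\ud$ if $\delta<g\ud$ and $q_{22}=g\ud$ otherwise. The event in \eqref{eq:dev} then has probability $G(g\ud)>0$ for every $y\in(\ud,g\ud]$. The prescribed bid earns \eqref{eq:dev} with $y=g\ud$, and any lower $y$ earns strictly more.

\emph{Part (ii), necessity.} Take an equilibrium with $x\ge f$. By the symmetric deviation, a solver~2 with $\delta>g\ud$ can earn
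\[
\delta-g\ud+\mathbf 1\{q_{11}<g\ub\}(g-1)\delta>0 .
\]
Its realized equilibrium payoff is at most this amount. Indeed, it never executes order~1 alone, since $\ub<f_1$. It earns at most $\delta-g\ud$ from order~2 alone. It earns at most $g\delta-g\ud$ from both orders, and winning both requires $q_{11}<g\ub$. Optimality forces equality almost surely, so such a solver almost surely executes order~2.

Hence almost every type $\beta>g\ub$ wins both orders with probability at most $G(g\ud)$, and earns at most $\beta-g\ub+(g-1)\beta G(g\ud)$. Comparing with \eqref{eq:dev} gives
\begin{equation}\label{eq:Hbeta}
(g\ud-y)G(y)\le(g-1)\beta\,[G(g\ud)-G(y)].
\end{equation}
Letting $\beta\downarrow g\ub$ yields \eqref{eq:H1}, the case $y=\ud$ being trivial. Condition \eqref{eq:H2} is symmetric.

\emph{Part (ii), sufficiency.} Call a type of solver~1 \emph{high} if $\beta\ge g\ub$ and \emph{low} otherwise, and likewise for solver~2. Conditional on both types being low, Assumption~\ref{ass:floor} holds. Take an equilibrium of the batch auction for these conditional distributions. Its scores exceed $|f|$ by Lemma~\ref{lem:scores}, which is proved independently below. Let solver~1 bid
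\[
q_1=(\min\{\beta,g\ub\},0),\qquad
Q_1=\begin{cases}f&\text{if high},\\(s_1-g\ud,\ g\ud)&\text{if low},\end{cases}
\]
and let solver~2 bid symmetrically. Two high types specialize and deliver $f$. A single high type wins the batch and delivers $f$. Two low types compete in scores. This is the outcome described by CH, and $x\ge f$. A high solver~1 earns
\[
U=\beta-g\ub+(g-1)\beta G(g\ud)\ \ge\ G(g\ud)(g\beta-g\ub).
\]

Consider a deviation with $q_{11}<g\ub$. Solver~2's batched bid then always passes. Solver~1 can win only with a batched bid, only against a low type, and only with the highest score. A low solver~1 already obtains the best payoff available in this way. A high one obtains at most $G(g\ud)(g\beta-g\ub)\le U$.

A deviation with $q_{11}\ge g\ub$ is available only to high types. Write $y=Q_{12}\le g\ud$. The batched bid passes only if $Q_{11}\ge g\ub$ and, up to a null event, $\delta<y$. Otherwise solver~1 wins order~1 alone. It thus earns at most $\beta-g\ub+[(g-1)\beta+g\ud-y]G(y)$. Condition \eqref{eq:H1} implies \eqref{eq:Hbeta} for all $\beta\ge g\ub$, so this is at most $U$. The argument for solver~2 is symmetric.

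For uniform $G$, condition \eqref{eq:H1} reads $y-\ud\le g(g-1)\ub$ for all $y\in[\ud,g\ud)$, that is, $\ud\le g\ub$. Likewise \eqref{eq:H2} reads $\ub\le g\ud$.

\emph{Part (iii).} Fix $\ud=1$ and $y\in(1,g)$ with $y<1+\eta$. Output is at most $g(\beta+\delta)$ and solvers' payoffs are nonnegative. By \eqref{eq:dev}, every equilibrium has
\[
\E|x|\le g\overline\beta+g\,\E\delta-[1-F(g\ub)]\,(g-y)\,G(y).
\]
Choose admissible distributions with $\overline\beta\to0$, $F(g\ub)\to0$ and $\E\delta\to1$. Then $G(y)\to1$ and the bound tends to $y<1+\eta$, while $|r|\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:benchmark}]
A type $\beta>g\ub$ can bid $q_1=Q_1=(y,0)$ with $y\in(g\ub,\beta]$. Solver~2 cannot deliver $y$, so solver~1 executes order~1 and earns at least $\beta-y$. Its equilibrium payoff is thus at least $(\beta-g\ub)^+$. Similarly, solver~2 earns at least $(\delta-g\ud)^+$. Output minus these two amounts is at most $|f|+(g-1)\beta$ if solver~1 executes both orders, at most $|f|+(g-1)\delta$ if solver~2 does, and at most $|f|$ otherwise. Take expectations.
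\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scores}]
Feasible messages are bounded, so $V_i\le\overline V$ and $\ell\le\overline\ell$ for some constants. Put $\kappa=1/(1+\overline\ell)$. In the bonded auction a winner with score $s$ earns
\begin{equation}\label{eq:payoff}
V_i-s-|B_i|\,\frac{\ell}{1+\ell},\qquad\text{where }0<|B_i|\le V_i-s .
\end{equation}
In both auctions, therefore, a winner earns between $\kappa(V_i-s)$ and $\overline V$. Every score in $[0,V_i)$ is feasible. A score of at least $s$ wins with probability at least $H(s)=\prod_k\Pr\{V_k<s\}$, which is positive for $s>|f|$. Hence a type with $V_i\ge|f|+\eta$ earns at least
\[
\pi(\eta)=\kappa\,\tfrac\eta2\,H\bigl(|f|+\tfrac\eta2\bigr)>0 .
\]

(a) Since $V_i>|f|$ almost surely, almost every message earns a positive payoff. It thus wins with positive probability and has $s_i<V_i$. Suppose that it ties for the highest score with positive probability. Raise the bid slightly; in the bonded auction, do so by moving a small fraction of $B_i$ into $Q_i$. The payoff from winning changes by a uniformly small amount, and all those ties are now won. This is profitable, a contradiction.

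(b) Let $\underline s_i$ be the minimum of the support of $s_i$. By (a), $s_i>\underline s_k$ almost surely for all $k\ne i$. So all the $\underline s_i$ equal some $\underline s$, and no solver has an atom there. It follows that the winning probability, and hence the payoff, of messages with score at most $\sigma$ tends to zero uniformly as $\sigma\downarrow\underline s$. Feasibility gives $\underline s\le|f|$. If $\underline s<|f|$, the score $(\underline s+|f|)/2$ would give all types a payoff bounded away from zero, and scores near $\underline s$ would not be used. Thus $\underline s=|f|$.

(c) Choose $\sigma>|f|$ such that messages with score at most $\sigma$ earn less than $\pi(\eta)$. They are sent only by types with $V_i<|f|+\eta$. For these types, $v_i-Q_i\ge0$ and $|v_i-Q_i|=V_i-s_i<\eta$. Hence $Q_{ij}>v_{ij}(M)-\eta\ge f_j-\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
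Fix an equilibrium. When solver $i$ wins, $\ell=\sum_j(a_j+b_j)$, where
\[
a_j=2\,|z_{ij}-\uQ_j|,\qquad b_j=\bigl(\max_{k\ne i}z_{kj}-z_{ij}\bigr)^+ .
\]
The deviations in Steps 1--3 keep $|Q_i|$ and $|B_i|$ fixed. By \eqref{eq:payoff}, they affect the payoff only through $\ell/(1+\ell)$, whose derivative lies in $[\kappa^2,1]$.

\emph{Step 1: $z_i\le f$.} Feasibility gives $\uQ\le f$. If $z_{ij}=f_j+d$ with $d>0$, lowering it to $f_j$ reduces $a_j$ by $2d$ and raises $b_j$ by at most $d$. By Lemma~\ref{lem:scores}(a), this is profitable.

\emph{Step 2: low quotes do not occur at the lowest scores.} Fix an order $j$ and $c\in(0,f_j)$. Call a message \emph{low} if its quote on $j$ is below $c$. Take $\sigma$ from Lemma~\ref{lem:scores}(c) with $\eta=f_j-c$. A message with score at most $\sigma$ has $Q_{ij}>c$. It wins only when all scores are at most $\sigma$, and then $\uQ_j>c$. If the message is low, raising $z_{ij}$ to $c$ is feasible, strictly reduces $a_j$ and does not raise $b_j$. So almost every low message has score above $\sigma$.

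\emph{Step 3: low quotes do not occur at all.} Suppose that they do. Let $s^*$ be the essential infimum of the scores of low messages, over all solvers. Then $s^*\ge\sigma>|f|$. Consider a low message of solver $i$ with score $s\ge s^*$ and $z_i\le f$, and put $d=c-z_{ij}>0$.

Modify the message as follows. Raise $z_{ij}$ to $c$, and raise $Q_{ij}$ to $\max\{Q_{ij},c\}$. Restore the score by lowering coordinates $h$ with $Q_{ih}>f_h$, never below $f_h$. This is possible because $s>|f|$ implies
\[
\sum_h(Q_{ih}-f_h)^+>\sum_h(f_h-Q_{ih})^+\ge(c-Q_{ij})^+ .
\]
The new bid $Q_i'$ is at most $v_i$, since $c<f_j$. It is at least the new quote, since $z_i\le f$. As $|v_i-Q_i'|=V_i-s\ge|B_i|$, there is a feasible bond with the same value as before.

The terms of $\ell$ for orders $h\ne j$ do not change. Indeed, if $Q_{ih}$ was lowered, then $v_{ih}(M)>f_h$. By Assumption~\ref{ass:floor} some rival bids at most $f_h$ on $h$, so $\uQ_h$ is unaffected. For order $j$ there are two cases.
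\begin{itemize}
\item Suppose that no rival's message is low. Then all rivals quote and bid at least $c$ on $j$, so $b_j$ falls by $d$. If $Q_{ij}\ge c$, then $a_j$ falls. If $Q_{ij}<c$, then $a_j$ becomes zero. Thus $\ell$ falls by at least $d$.
\item Suppose that some rival's message is low. The term $b_j$ does not rise. The quote rises by $d$, and $\uQ_j$ rises by an amount in $[0,d]$ because $Q_{ij}\ge z_{ij}$. Thus $\ell$ rises by at most $2d$.
\end{itemize}
Let $\rho(s)$ be the probability that some solver sends a low message with score in $[s^*,s)$. Our message wins with probability at least $H(s^*)>0$. By Lemma~\ref{lem:scores}(a), it wins in the second case with probability at most $\rho(s)$. The gain from the modification is therefore at least
\begin{equation}\label{eq:gain}
|B_i|\,d\,\Bigl[\kappa^2\bigl(H(s^*)-\rho(s)\bigr)-2\rho(s)\Bigr].
\end{equation}
If low messages with score exactly $s^*$ have positive probability, then \eqref{eq:gain} is positive for them, since $\rho(s^*)=0$. Otherwise $\rho(s)\to0$ as $s\downarrow s^*$. Then \eqref{eq:gain} is positive for all low messages with score close to $s^*$, and these have positive probability by the definition of $s^*$. Both cases contradict equilibrium.

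Letting $c\uparrow f_j$ along a sequence, for each $j$, gives $z_i=f$. Hence $Q_i\ge f$ for all $i$, so $\uQ=f$ and $\ell=0$. This proves (i).

\emph{Step 4: the scores.} For $s\in[|f|,V_i)$, define the \emph{canonical message}
\[
z_i=f,\qquad Q_i=f+\frac{s-|f|}{V_i-|f|}\,(v_i-f),\qquad B_i=v_i-Q_i .
\]
Against rivals who quote $f$, it has $\ell=0$ and earns exactly what the score $s$ earns in the batch auction. In that auction, against the same rivals, scores below $|f|$ and the score $V_i$ earn zero. A profitable deviation from $(Q_i)$ in the batch auction would therefore give one in the bonded auction. With Lemma~\ref{lem:scores}(b), this proves (ii).

Conversely, take an equilibrium of the batch auction. By Lemma~\ref{lem:scores}(b), almost every bid can be replaced by the canonical message with the same score, and payoffs do not change. By \eqref{eq:payoff}, no deviation earns more than its score earns in the batch auction. The new profile is thus an equilibrium. Existence follows from the result of \citet{JS} quoted in Section~\ref{sec:examples}.
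\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Let $h_i=\max_{k\ne i}q_k$, so that $h_i\ge\hat r$. If two different rivals attain $h_{i1}$ and $h_{i2}$, their split is an option. If one rival $k$ attains both, then $Q_k\ge h_i\ge\hat r$ and its batch is an option. So $T_i$ is well defined and $T_i\ge|h_i|$. Also, $T_i$ is at most the worth of the selected option.

\emph{Deliveries in a batch.} Suppose that $i$ wins the batch. Then $Q_i\ge\gamma$ and $T_i\le|Q_i|$, so it remains to show $T_i\ge|\gamma|$. This is clear if $h_i\ge\uQ$. Otherwise, say $h_{i2}<\uQ_2$, and take $k\ne i$ with $q_{k1}=h_{i1}$. Then $Q_{k1}\ge\hat r_1$ and $Q_{k2}\ge\uQ_2>\hat r_2$. The batch by $k$ is thus an option, and $Q_k\ge\gamma$.

\emph{Deliveries in a split.} Suppose that $(i,k)$ wins. The bounds on $T_i$ give $\hat r_1\le h_{i1}\le x_1\le q_{i1}$, and symmetrically $\hat r_2\le x_2\le q_{k2}$. If $\uQ_1>\hat r_1$, then $Q_k\ge(\uQ_1,q_{k2})\ge\hat r$. The batch by $k$ is then an option, and $x_1\ge|Q_k|-q_{k2}\ge\uQ_1$. Hence $x_1\ge\gamma_1$ in all cases, and symmetrically $x_2\ge\gamma_2$.

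\emph{Incentives.} Fix the rivals' bids. Let $A^*$ be the highest worth of an option involving $i$, and $T^*$ the value of $T_i$, when $i$ is truthful. Truthful bidding earns $(A^*-T^*)^+$. Any other feasible bid weakly lowers $\hat r$, so it gives $T_i\ge T^*$. Since $q_i\le Q_i$, the batch by $i$ is an option exactly when, on each order $j$, at most one rival has $q_{kj}>Q_{ij}$. Lower bids therefore create no new option involving $i$. If $i$ wins, its payoff is the worth of the selected option, computed at its true frontier, minus $T_i$. This is at most $A^*-T^*$. If it loses, it earns zero.

Every other bid is sometimes strictly worse. Let all rivals but one, $k$, bid zero. If $Q_i\ne v_i$, let $q_k=0$ and $|Q_i|<|Q_k|<V_i$. If $q_{i1}<c<v_{i1}(\{1\})$, let $q_k=Q_k=(c,L)$ with $L>V_i$; order~2 is symmetric. In each case the bid loses, whereas the truthful bid earns a positive payoff.

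At truthful bids, $\gamma=\max\{r,f\}$. By monotonicity of the frontiers, output is maximized by executing both orders. Every such assignment that can deliver $r$ is an option, and its worth is its output.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:no}]
All frontiers not specified below are zero. On orders 1 and 2, frontiers do not depend on the set executed.

(i) Fix $\varepsilon\in(0,1)$ and an integer $K\geq 1$. For $j=1,2$, solver $j$ has frontier $t_j$ on order $j$, where $t_j$ is uniform on $\{\varepsilon,1\}$. Solver~3 has frontier $u$ on both orders, where $u$ is uniform on the points $u_k=\varepsilon(\alpha/2)^k$, $k=1,\dots,K$. Then $r_1=r_2=u$ and $\E V^{(2)}\ge1/4$. An informed designer could deliver $(t_1,t_2)$, which meets both goals.

Take an equilibrium with $x\ge\alpha r$. Let $y_k\le2$ be the expected number of orders among $\{1,2\}$ won by type $u_k$. This type earns at most $(1-\alpha)u_ky_k$. By imitating $u_{k+1}$ it earns at least $(u_k-u_{k+1})y_{k+1}=(1-\alpha/2)u_ky_{k+1}$. Since $1-\alpha\le(1-\alpha/2)^2$, we get $y_{k+1}\le(1-\alpha/2)y_k$. If $p_j$ is the probability that solver~3 wins order $j$, then
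\[
p_1+p_2=\frac1K\sum_ky_k\le\frac4{\alpha K}.
\]
Trader $j\in\{1,2\}$ receives a positive amount, so order $j$ goes to solver $j$ or solver~3. Type $\varepsilon$ of solver $j$ therefore wins it with probability at least $1-2p_j$. By imitating that type, type $1$ earns at least $1-\varepsilon-2p_j$. Its expected delivery in equilibrium is thus at most $\varepsilon+2p_j$. Type $\varepsilon$ delivers at most $\varepsilon$, and so does solver~3. Hence $\E|x|\le3\varepsilon+4/(\alpha K)$, which is below $\eta/4$ for small $\varepsilon$ and large $K$.

(ii) For $j=1,2$, solver $j$ has frontier $3/\alpha$ on order $j$. Solver~3 has frontier $u$ on orders 1 and 2, where $u$ is uniform on $\{1,2/\alpha\}$. On order~3, every solver has frontier $1$ if it executes all of $M$, and $0$ otherwise. Then $\max\{r,f\}=(u,u,1,0,\dots,0)$, which solver~3 can deliver.

Suppose that $x\ge\alpha\max\{r,f\}$ in equilibrium. Since $x_3>0$, one solver executes all orders. Since $x_1,x_2>0$, it is solver~3. Its type $2/\alpha$ delivers a value above $4$, and its type $1$ delivers at most $3$. The former gains by imitating the latter, a contradiction.
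\end{proof}

\begin{thebibliography}{99}

\bibitem[Abreu and Matsushima(1992)]{AM}
Abreu, D. and H. Matsushima (1992). Virtual implementation in iteratively undominated strategies: Complete information. \emph{Econometrica} 60, 993--1008.

\bibitem[Caillaud and Robert(2005)]{CR}
Caillaud, B. and J. Robert (2005). Implementation of the revenue-maximizing auction by an ignorant seller. \emph{Review of Economic Design} 9, 127--143.

\bibitem[Canidio and Henneke(2024)]{CH}
Canidio, A. and F. Henneke (2024). Fair combinatorial auctions: Endogenous best execution in blockchain trade-intent markets. arXiv:2408.12225. Numbering refers to the 2026 revision.

\bibitem[Che(1993)]{Che}
Che, Y.-K. (1993). Design competition through multidimensional auctions. \emph{RAND Journal of Economics} 24, 668--680.

\bibitem[Chen et~al.(2025)]{CLL}
Chen, J., B. Li, and Y. Li (2025). Information elicitation mechanisms for Bayesian auctions. \emph{Autonomous Agents and Multi-Agent Systems} 39, article 37.

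\bibitem[Chitra et~al.(2024)]{Chitra}
Chitra, T., K. Kulkarni, M. Pai, and T. Diamandis (2024). An analysis of intent-based markets. arXiv:2403.02525.

\bibitem[Clarke(1971)]{Clarke}
Clarke, E. H. (1971). Multipart pricing of public goods. \emph{Public Choice} 11, 17--33.

\bibitem[Fotakis et~al.(2013)]{FKV}
Fotakis, D., P. Krysta, and C. Ventre (2013). Combinatorial auctions without money. arXiv:1310.0177.

\bibitem[Green and Laffont(1986)]{GL}
Green, J. R. and J.-J. Laffont (1986). Partially verifiable information and mechanism design. \emph{Review of Economic Studies} 53, 447--456.

\bibitem[Groves(1973)]{Groves}
Groves, T. (1973). Incentives in teams. \emph{Econometrica} 41, 617--631.

\bibitem[Jackson(1992)]{Jackson}
Jackson, M. O. (1992). Implementation in undominated strategies: A look at bounded mechanisms. \emph{Review of Economic Studies} 59, 757--775.

\bibitem[Jackson and Swinkels(2005)]{JS}
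Jackson, M. O. and J. M. Swinkels (2005). Existence of equilibrium in single and double private value auctions. \emph{Econometrica} 73, 93--139.

\bibitem[Maskin(1999)]{Maskin}
Maskin, E. (1999). Nash equilibrium and welfare optimality. \emph{Review of Economic Studies} 66, 23--38.

\bibitem[Vickrey(1961)]{Vickrey}
Vickrey, W. (1961). Counterspeculation, auctions, and competitive sealed tenders. \emph{Journal of Finance} 16, 8--37.

\bibitem[Zhang(2026)]{Zhang}
Zhang, R. (2026). Incentives and market structure in intent-based exchanges: Evidence from a solver-reward reform. arXiv:2607.21955.

\end{thebibliography}

\end{document}
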